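\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\KK}{\mathbb K}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vect}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[$\varepsilon$-hypercyclicity on every separable Banach space]{$\varepsilon$-hypercyclic operators with a prescribed threshold on every separable Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every separable infinite dimensional Banach space and for every $\veps\in(0,1)$, we construct a nuclear perturbation of the identity which is $\delta$-hypercyclic exactly for $\delta\in[\veps,1)$, and another one which is $\delta$-hypercyclic exactly for $\delta\in(\veps,1)$. In particular, every such space supports an $\veps$-hypercyclic operator which is not hypercyclic.
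\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a separable infinite dimensional Banach space over $\KK=\mathbb R$ or $\mathbb C$. An operator on $X$ is hypercyclic when one of its orbits is dense (see \cite{BM}). By a theorem of Ansari \cite{An} and Bernal-Gonz\'alez \cite{Be}, such operators exist whatever $X$ is. Badea, Grivaux and M\"uller \cite{BGM} weakened this notion by allowing an error proportional to the size of the target.

\begin{definition}
Let $\veps\in(0,1)$. An operator $T\in\mathcal L(X)$ is \emph{$\veps$-hypercyclic} if there is $x\in X$ such that each $y\neq0$ satisfies $\|T^nx-y\|\le\veps\|y\|$ for some $n\in\mathbb N$. We then say that $x$ is an \emph{$\veps$-hypercyclic vector}, and we put
$$\mathcal E(T)=\{\delta\in(0,1):\ T\text{ is $\delta$-hypercyclic}\}.$$
\end{definition}

The set $\mathcal E(T)$ equals $(0,1)$ if and only if $T$ is hypercyclic \cite[Theorem 1.3]{BGM}. Otherwise it is empty, or it has one of the forms $(\veps,1)$ and $[\veps,1)$ with $\veps\in(0,1)$.

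Operators which are $\veps$-hypercyclic without being hypercyclic were found on $\ell^1$ in \cite{BGM} and on $\ell^2$ in \cite{Ba10}. Tapia-Garc\'ia \cite{Ta} obtained them on a larger class of spaces, including those with a complemented copy of $c_0$ or $\ell^p$, and recorded as an open question whether they exist on every $X$. Bayart \cite{Ba23} then showed that the threshold can be prescribed: he achieved $(\veps,1)\subset\mathcal E(T)\subset[\veps,1)$ on certain unconditional sums $\bigoplus_YZ$ of copies of a space $Z$ with a $1$-unconditional basis, and $\mathcal E(T)=(\veps,1)$ on $\ell^1$. He asked whether $[\veps,1)$ occurs. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} recently proved that it does, on the Hilbert space.

All these examples rest on operator weighted shifts, and therefore on a decomposition of the space. This leads to the following problem: given an arbitrary $X$, which intervals are of the form $\mathcal E(T)$ with $T\in\mathcal L(X)$? We prove that all the conceivable ones are.

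\begin{theorem}\label{thm:main}
Let $X$ be a real or complex separable infinite dimensional Banach space, let $\veps\in(0,1)$, and let $I$ be either $(\veps,1)$ or $[\veps,1)$. There exists a nuclear operator $K$ on $X$, of arbitrarily small nuclear norm, such that $T=\Id+K$ is $\delta$-hypercyclic if and only if $\delta\in I$.
\end{theorem}

This removes all the assumptions on the space from the theorems of \cite{Ba23} and \cite{FPPR}, gives both behaviours at the endpoint, and answers the question in \cite{Ta}. The form of $T$ is essentially imposed, since on the space of Argyros and Haydon \cite{AH} every operator is a compact perturbation of a multiple of the identity.

Several ideas come from earlier work. As in \cite{Ba23}, the obstruction is that at each time the orbits are close to a subspace which keeps away from a fixed vector $e_0$. To reach the closed endpoint we follow the scheme of \cite{FPPR}: the apertures increase to $\veps$, the line $\KK e_0$ is handled by compactness, and the other vectors are approximated with a strict margin. The use of nuclear perturbations of the identity goes back to \cite{An,Be}, which build on \cite{Sa}; see also \cite{Sh} for exponentials of nilpotent operators in this context.

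Our operator is $T=e^A$, where $A$ is a limit of nilpotent operators of finite rank. The proof occupies the rest of the paper. Apart from standard facts, it uses only Auerbach's lemma (a finite dimensional normed space has a normalized basis whose dual basis is normalized) and Markov's inequality, recalled in \eqref{eq:markov}.

\section{Proofs}

We fix $e_0\in X$ and $e_0^*\in X^*$ with $\|e_0\|=\|e_0^*\|=e_0^*(e_0)=1$, and we let $H=\ker e_0^*$. For two projections, $P\le\tilde P$ means $P\tilde P=\tilde PP=P$. The nuclear norm is denoted by $\|\cdot\|_{\mathcal N}$.

\subsection{A geometric lemma}

We begin with the property which will be carried along the induction.

\begin{definition}
Let $A\in\mathcal L(X)$, let $P$ be a projection of finite rank and let $\beta\in(0,1]$. A vector $w\in H$ is \emph{good} for $(A,P,\beta)$ if, for every $a\in[0,1]$, there exists $\psi\in X^*$ such that
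$$\psi P=\psi,\qquad\psi(e_0)=1,\qquad\|\psi\|\le1+\beta,\qquad\psi\big(A^j(ae_0+w)\big)=0\quad(j\ge0).$$
If $p$ is a seminorm on $X$, we say that $(A,P,p,\beta)$ is \emph{admissible} when:
\begin{enumerate}[({A}1)]
\item $Pe_0=e_0$, $e_0^*P=e_0^*$, $A=PAP$ is nilpotent, and $e_0^*(A^je_0)=0$ for $j\ge1$;
\item $p=p\circ P$, $p(e_0)=0$, and $p$ is a norm on $H\cap P(X)$;
\item for every $h\in H$ with $p(h)>0$, there exist $\lambda\in(0,1/p(h)]$ and a good vector $w$ such that $\|w-\lambda h\|\le\beta$.
\end{enumerate}
\end{definition}

For instance, $(0,e_0^*\otimes e_0,0,\beta)$ is admissible. Admissibility is preserved when $\beta$ increases. By (A2), the seminorm $p$ is continuous and there is $C_0\ge1$ with
\begin{equation}\label{eq:C0}
\|Ph\|\le C_0\,p(h)\qquad(h\in H).
\end{equation}
The next lemma is the source of the exact threshold.

\begin{lemma}\label{lem:geo}
Let $(A,P,p,\beta)$ be admissible, let $8\beta\le r<1/(1+\beta)$ and let $y\in X$ with $p(y)>0$. There exist $z\in X$ and $\phi\in X^*$ such that $\phi(A^jz)=0$ for all $j\ge0$ and
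$$\phi(e_0)=1,\qquad\|\phi\|\le1/r,\qquad\|y-z\|\le r\|y\|-\beta p(y).$$
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it suffices to find a finite dimensional $A$-invariant subspace $M$ with $\dist(e_0,M)\ge r$ and $\dist(y,M)\le r\|y\|-\beta p(y)$. After multiplying $y$ by a unimodular scalar, we may write $y=ae_0+h$ with $a\ge0$ and $h\in H$. Then $a\le\|y\|$, $\|h\|\le2\|y\|$ and $p(h)=p(y)$. Let $\lambda$ and $w$ be given by (A3). The functional attached to $e_0+w$ takes the value $-1$ at $w$, so that $\|w\|\ge1/(1+\beta)$. Since $\beta\le1/8$, we get $\lambda\|h\|\ge1/2$ and $\lambda\|y\|\ge1/4$.

For $b\in\mathbb R$, let $z_b=be_0+w$ and $Z_b=\vect(A^jz_b:\ j\ge0)$. All these subspaces lie in a fixed finite dimensional space. If $\nu$ is their maximal dimension, then
$$b\mapsto z_b\wedge Az_b\wedge\dots\wedge A^{\nu-1}z_b$$
is a non-zero polynomial map. Dividing it by a scalar polynomial, we remove its real zeros. We thus obtain a continuous family $(M_b)$ of $\nu$-dimensional subspaces such that $M_b=Z_b$ for all but finitely many $b$. By continuity, every $M_b$ is $A$-invariant and contains $z_b$. The function $\Delta(b)=\dist(e_0,M_b)$ is continuous, and since $w$ is good, $\Delta\ge1/(1+\beta)>r$ on $[0,1]$.

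If $\Delta(\lambda a)\ge r$, we take $M=M_{\lambda a}$. As $2\beta/\lambda\le8\beta\|y\|\le r\|y\|$, we have
$$\dist(y,M)\le\frac\beta\lambda\le r\|y\|-\frac\beta\lambda\le r\|y\|-\beta p(y).$$
Otherwise $\lambda a>1$, and there is $b\in(1,\lambda a)$ with $\Delta(b)=r$. We take $M=M_b$. From $\lambda y=(\lambda a-b)e_0+z_b+(\lambda h-w)$ we deduce
$$\dist(y,M)\le\frac{(\lambda a-1)r+\beta}{\lambda}\le r\|y\|-\frac{r-\beta}\lambda\le r\|y\|-\beta p(y).\qedhere$$
\end{proof}

We shall also have to enlarge $P$ without changing $A$.

\begin{lemma}\label{lem:enlarge}
Let $(A,P,p,\beta)$ be admissible, let $C_0$ be as in \eqref{eq:C0} and let $Q$ be a projection of finite rank with $PQ=QP=0$. Put
$$R_0=\max(C_0,\|Q\|)/\beta,\qquad p_1(y)=\max\big(p(y),R_0^{-2}\|Qy\|\big).$$
Then $(A,P+Q,p_1,\beta)$ is admissible, and $\|(P+Q)h\|\le(C_0+R_0^2)p_1(h)$ for $h\in H$. Moreover, given $y\in X$ and $f\in X^*$, one can choose $Q$ so that $(P+Q)y=y$ and $f(P+Q)=f$.
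\end{lemma}

\begin{proof}
Conditions (A1), (A2) and the inequality are clear. Let $h\in H$ with $p_1(h)>0$. If $p_1(h)=p(h)$, we keep the same $\lambda$ and $w$. If not, we set $\lambda=R_0/\|Qh\|$ and $w=\lambda(h-Ph)$. Then $\lambda p_1(h)=1/R_0\le1$ and $\|w-\lambda h\|\le C_0/R_0\le\beta$. Let $y^*$ be a norm one functional with $y^*(Qh)=\|Qh\|$. For $a\in[0,1]$, the functional $\psi=e_0^*-aR_0^{-1}y^*Q$ has norm at most $1+\beta$ and vanishes at $ae_0+w$. By (A1), it also vanishes at $A^j(ae_0+w)=aA^je_0$ for $j\ge1$. Hence $w$ is good.

For the last assertion, let $Q_0$ be a finite rank projection of $\ker P$ whose range contains $y-Py$ and, unless $f$ vanishes on $\ker P$, a vector $v$ with $f(v)=1$. Replacing $Q_0$ by $Q_0+(f-fQ_0)\otimes v$ if necessary, we have $fQ_0=f$ on $\ker P$. We take $Q=Q_0(\Id-P)$.
\end{proof}

\subsection{A lemma on polynomials}

Let $\|\cdot\|_J$ denote the supremum norm on a compact interval $J$ of length $|J|$. Markov's inequality asserts that, for a polynomial $f$ of degree at most $n$,
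\begin{equation}\label{eq:markov}
\|f'\|_J\le2n^2|J|^{-1}\|f\|_J.
\end{equation}
By duality, it holds for polynomials with values in any normed space. It implies, for $n\ge1$ and $\sigma\in\mathbb R$,
\begin{equation}\label{eq:markov2}
\|f\|_J^2\le\frac{16n^2}{|J|}\int_J|f|^2,\qquad|f(\sigma)|\le\Big(1+\frac{2n^2\dist(\sigma,J)}{|J|}\Big)^n\|f\|_J.
\end{equation}
Indeed, $|f|\ge\|f\|_J/2$ on a subinterval of length $|J|/(4n^2)$, and the second estimate follows from Taylor's formula.

\begin{lemma}\label{lem:kernel}
For every large enough integer $d$ and every $\rho\ge1/3$, there is a real polynomial $\kappa$ of degree at most $5d^2$ such that
$$\int_0^\rho\kappa f=f(0)\quad\text{for every polynomial $f$ of degree at most $d$},$$
$|\kappa|\le200d^4$ on $[0,1/3]$, and $|\kappa|\le e^{-d}$ on $\Omega=[1/3,1]\cup[\rho,\rho+1]$. How large $d$ must be does not depend on $\rho$.
\end{lemma}

\begin{proof}
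We define a weight $\omega$ and an interval $J$ by
$$\begin{array}{lll}
\omega(\sigma)=(1-\sigma/10)^{2d^2},&J=[0,d^{-2}]&\text{if }\rho\le9,\\[1mm]
\omega(\sigma)=\big(4\sigma(\rho-\sigma)/\rho^2\big)^{2d^2},&J=[\rho/2,\rho/2+\rho d^{-2}]&\text{if }\rho>9.
\end{array}$$
In both cases, for large $d$, we have $J\subset[0,\rho]$, $|J|\ge d^{-2}$, $\rho+1\le10d^2|J|$, $\omega\ge1/2$ on $J$ and $0\le\omega\le(29/30)^{2d^2}$ on $\Omega$. When $\rho>9$, this last estimate also holds on $[0,1/3]$.

Let $q$ be the real polynomial of degree at most $d$ such that $\int_0^\rho qf\omega=f(0)$ whenever $\deg f\le d$. We set $\kappa=q\omega$. By \eqref{eq:markov2},
$$\|q\|_J^2\le32d^4\int_0^\rho q^2\omega=32d^4q(0)\qquad\text{and}\qquad\|q\|_{[0,\rho+1]}\le\Gamma\|q\|_J,$$
where $\Gamma=(1+20d^4)^d$. Hence $\|q\|_J\le32d^4\Gamma$ and $\|q\|_{[0,\rho+1]}\le32d^4\Gamma^2=e^{O(d\log d)}$. For large $d$, this gives $|\kappa|\le e^{-d}$ on $\Omega$, and also on $[0,1/3]$ if $\rho>9$.

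If $\rho\le9$, then $0\in J$, and the first inequality yields $q(0)\le32d^4$. Since $\omega\le1$ on $[0,1/3]$, we get $\int_0^{1/3}\kappa^2\le q(0)\le32d^4$. We conclude by applying \eqref{eq:markov2} to $\kappa$ on $[0,1/3]$.
\end{proof}

\subsection{The construction of a finite rank perturbation}

Here is the inductive step. A small perturbation of $A$ allows us to send $x$ close to $z$ at time $t$. The functionals which were confining the orbits keep doing so until time $t/3$, and from then on $\phi$ takes over.

\begin{proposition}\label{prop:step}
Let $(A,P,p,\beta)$ be admissible and let $0<\gamma\le1-\beta$. Let $x,z\in P(X)$, and let $\phi\in X^*$ satisfy $\phi P=\phi$ and $\phi(A^jz)=0$ for all $j\ge0$. For every large enough $t$, there exist an admissible quadruple $(\tilde A,\tilde P,\tilde p,\beta+\gamma)$ with $P\le\tilde P$ and $p\le\tilde p$, and a vector $\tilde x\in\tilde P(X)$, such that:
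\begin{enumerate}[(i)]
\item $\|\tilde A-A\|_{\mathcal N}\le\gamma$, $\|\tilde x-x\|\le\gamma$ and $\|e^{t\tilde A}\tilde x-z\|\le\gamma$;
\item $\|Pe^{\tau\tilde A}-Pe^{\tau A}\|\le\gamma$ for $0\le\tau\le t/3$;
\item for every $\tau\ge t/3$, there is $\phi_\tau\in X^*$ with $\phi_\tau\tilde P=\phi_\tau$, $\phi_\tau(e_0)=\phi(e_0)$, $\|\phi_\tau-\phi\|\le\gamma$ and $\|\phi_\tau e^{\tau\tilde A}\|\le\gamma$.
\end{enumerate}
\end{proposition}

We shall add three blocks to $V=P(X)$. The first one steers $x$ to $z$. The second one records the past values of $\phi$ along an orbit, from which Lemma \ref{lem:kernel} recovers the present value. The third one is a shift whose powers dominate the effect of the two others, and it is there to preserve (A3).

\begin{proof}
We write $a\lesssim b$ when $a\le C(\log t)^Cb$ for large $t$, with a constant $C$ depending only on the data of the proposition. In particular, a quantity which is $\lesssim t^{-c}$ for some fixed $c>0$ is eventually smaller than $\gamma$. Let $m\ge1$ be such that $A^m=0$, so that $\|e^{sA}\|\lesssim t^m$ for $|s|\le2t$. We put
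$$N=\lceil(\log t)^2\rceil,\qquad d=2N+2m,\qquad\theta=t^{-1/(12m)}.$$

\smallskip
\noindent\emph{Step 1: definition of $\tilde A$.}
Let $U$ be the space of $V$-valued polynomials of degree at most $2N+m$, and let $G$ be the space of scalar polynomials of degree at most $5d^2$. We endow them with the norms
$$\|u\|_U=t^{m+2}\|u\|_{[0,t/3]},\qquad\|g\|_G=\max\big(t^{1/2}\|g\|_{[0,t/3]},\,t^{m+2}\|g\|_{[t/3,t]}\big).$$
Let $W=G^*$, let $Y=U\oplus_1W$, and put $\ell=\dim Y$ and $L=\ell+\dim V$. Observe that $L\lesssim1$.

We choose a subspace of $\ker P$ of dimension $\ell+L+1$, and an Auerbach basis $b_1,\dots,b_\ell,f_0,\dots,f_L$ of it. We extend the coordinate functionals to $X$ with the same norm and we compose them with $\Id-P$. The resulting functionals $b_i^*,f_i^*$ vanish on $V$ and have norm at most $\|\Id-P\|$. By means of an Auerbach basis of $Y$, we identify $Y$ with $\vect(b_1,\dots,b_\ell)$. The two norms on this space are then equivalent up to a factor $\ell$. We set
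$$Q=\sum_{i=1}^\ell b_i^*\otimes b_i,\qquad P_1=P+Q,\qquad\tilde P=P_1+\sum_{i=0}^Lf_i^*\otimes f_i.$$
For $\xi\in X$, we write $P_1\xi=v+u+\mu$ with $v\in V$, $u\in U$ and $\mu\in W$. We have $\|Q\|\lesssim1$ and $\|v\|+\|u\|_U+\|\mu\|_W\lesssim\|\xi\|$. Define
$$E\xi=u(0)+u'+\hat\mu\in V\oplus U\oplus W,\qquad\text{where }\hat\mu(g)=\mu(g')+g(0)\phi(v),$$
and
$$B=A+E,\qquad S=\theta\sum_{i=0}^{L-1}f_i^*\otimes f_{i+1},\qquad\tilde A=B+S.$$
By \eqref{eq:markov}, differentiation has norm $\lesssim t^{-1}$ on $U$ and on $G$. Moreover $\|u(0)\|\le t^{-m-2}\|u\|_U$ and $|g(0)|\le t^{-1/2}\|g\|_G$. Therefore $\|E\|\lesssim t^{-1/2}$. Since $E$ has rank at most $L$, we obtain $\|\tilde A-A\|_{\mathcal N}\lesssim\theta$.

We have $B=P_1BP_1$, and $B$ is block triangular with respect to $W\subset W\oplus V\subset W\oplus V\oplus U$, with nilpotent diagonal blocks. Hence $B^L=0$. As $BS=SB=0$, it follows that $\tilde A^j=B^j+S^j$ for $j\ge1$ and that $\tilde A^{L+1}=0$. Finally $\tilde A^je_0=B^je_0\in A^je_0+W$, so that (A1) holds for $(\tilde A,\tilde P)$.

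\smallskip
\noindent\emph{Step 2: proof of (ii) and (iii).}
Differentiating with respect to $\tau$, one checks that $P_1e^{\tau\tilde A}\xi=e^{\tau B}P_1\xi=v_\tau+u(\cdot+\tau)+\mu_\tau$, where
\begin{align}
v_\tau&=e^{\tau A}v+\int_0^\tau e^{(\tau-s)A}u(s)\,ds,\label{eq:v}\\
\mu_\tau(g)&=\mu\big(g(\cdot+\tau)\big)+\int_0^\tau g(\tau-s)\phi(v_s)\,ds.\label{eq:mu}
\end{align}
For $\tau\le t/3$, the integral in \eqref{eq:v} has norm $\lesssim t\cdot t^m\cdot t^{-m-2}\|\xi\|$. This proves (ii).

Let $\tau\ge t/3$ and let $\kappa$ be given by Lemma \ref{lem:kernel} for $\rho=\tau/t$. Put $g_\tau(s)=t^{-1}\kappa(s/t)$. Since $d\ge(\log t)^2$, we have, uniformly in $\tau$,
$$\|g_\tau\|_G\lesssim t^{-1/2}\qquad\text{and}\qquad\|g_\tau(\cdot+\tau)\|_G\le t^{m+1}e^{-d}\lesssim t^{-1/2}.$$
We define $\phi_\tau(\xi)=\phi(v)-\mu(g_\tau)$. Then $\phi_\tau\tilde P=\phi_\tau$, $\phi_\tau(e_0)=\phi(e_0)$ and $\|\phi_\tau-\phi\|\lesssim t^{-1/2}$. By \eqref{eq:v}, the map $s\mapsto\phi(v_{\tau-s})$ is a polynomial of degree at most $d$. Thus, for $g=g_\tau$, the integral in \eqref{eq:mu} is equal to $\phi(v_\tau)$, and
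$$\phi_\tau(e^{\tau\tilde A}\xi)=\phi(v_\tau)-\mu_\tau(g_\tau)=-\mu\big(g_\tau(\cdot+\tau)\big).$$
This proves (iii).

\smallskip
\noindent\emph{Step 3: proof of (i).}
Let $\chi$ be the polynomial such that $\chi(0)=0$, $\chi(t)=1$ and $\chi'(s)=c\big(1-(s/t-1/2)^2\big)^N$ for some $c>0$. Integrating $\chi'$ over $|s/t-1/2|\le1/12$, we find $c\le6t^{-1}(144/143)^N$. Consequently
\begin{equation}\label{eq:chi}
0\le\chi'\le6t^{-1}(140/143)^N\quad\text{on }[0,t/3]\cup[2t/3,4t/3],
\end{equation}
and this bound decays faster than any power of $t$. We set
$$u(s)=\chi'(s)\big(e^{(s-t)A}z-e^{sA}x\big),\qquad\tilde x=x+u\in V\oplus U.$$
By \eqref{eq:chi}, both $\|u\|_U$ and $\|u(\cdot+t)\|_U$ are $\lesssim t^{-1}$. For $\xi=\tilde x$, formula \eqref{eq:v} becomes
$$v_s=(1-\chi(s))e^{sA}x+\chi(s)e^{(s-t)A}z.$$
Hence $v_t=z$, and the assumption on $\phi$ gives $\phi(v_s)=(1-\chi(s))\phi(e^{sA}x)$. We now estimate the integral in \eqref{eq:mu} for $\tau=t$. On $[0,2t/3]$, we have $|\phi(v_s)|\lesssim t^m$ and $|g(t-s)|\le t^{-m-2}\|g\|_G$. On $[2t/3,t]$, we have $|\phi(v_s)|\lesssim t^{-2}$ by \eqref{eq:chi}, and $|g(t-s)|\le\|g\|_G$. So $\|\mu_t\|_W\lesssim t^{-1}$. As $e^{t\tilde A}\tilde x=z+u(\cdot+t)+\mu_t$, this proves (i).

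\smallskip
\noindent\emph{Step 4: admissibility.}
Lemma \ref{lem:enlarge} provides $p_1\ge p$ such that $(A,P_1,p_1,\beta)$ is admissible and $\|P_1h\|\le C_1p_1(h)$ on $H$, with $C_1\lesssim1$. We put
$$R=\frac{C_1+L+\|\Id-P\|}{\min(\beta,\gamma)}\lesssim1,\qquad\tilde p(y)=\max\Big(p_1(y),\max_{0\le i\le L}R^{-2i-2}|f_i^*(y)|\Big).$$
Condition (A2) is clear. To check (A3), let $h\in H$ with $\tilde p(h)>0$.

Assume first that $\tilde p(h)=R^{-2i-2}|f_i^*(h)|$ for some $i$. We take
$$\lambda=\frac R{|f_i^*(h)|},\qquad w=\lambda\Big(h-P_1h-\sum_{j<i}f_j^*(h)f_j\Big).$$
Then $\lambda\tilde p(h)=R^{-2i-1}\le1$ and $\|w-\lambda h\|\le(C_1+L)/R\le\beta$. For $a\in[0,1]$, the functional $\psi=e_0^*-af_i^*/f_i^*(w)$ has norm at most $1+\beta$ and vanishes at $ae_0+w$. For $j\ge1$, it vanishes at $\tilde A^j(ae_0+w)=aB^je_0+S^jw$ as well, because $S^jw\in\vect(f_l:\ l>i)$. Thus $w$ is good.

Assume now that $\tilde p(h)=p_1(h)$, and let $\lambda,w$ be given by (A3) for $(A,P_1,p_1,\beta)$. Since $\lambda\tilde p(h)\le1$, we have $\|P_1w\|\lesssim1$ and $|f_i^*(w)|\le2R^{2i+2}$. By adding to $w$ a suitable multiple of $f_0$ of norm $1/R$, we get $\tilde w\in H$ whose coordinates $w_i=f_i^*(\tilde w)$ satisfy
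$$|w_0|\ge1/R,\qquad|w_i|\le2R^{2i+2}\quad(i\ge1).$$
As $\|\tilde w-\lambda h\|\le\beta+\gamma$, it remains to show that $\tilde w$ is good for $(\tilde A,\tilde P,\beta+\gamma)$.

We first claim that, for large $t$,
\begin{equation}\label{eq:words}
\|B^j-A^j\|\le(C_2\theta^2)^j\quad(j\ge1),\qquad\text{where }C_2=2\max(1,\|A\|).
\end{equation}
Indeed, $B^j-A^j$ is a sum of fewer than $2^j$ words of length $j$ in $A$ and $E$, each of which contains $i\ge1$ letters $E$. A non-zero word does not contain $m$ consecutive letters $A$, whence $j<(i+1)m\le2im$. Since $\|E\|\le t^{-1/3}=\theta^{4m}$, the claim follows.

Fix $a\in[0,1]$, let $\psi=\psi P_1$ be the functional attached to $ae_0+w$, and put $\zeta=ae_0+\tilde w$. Then $\psi(A^jP_1\zeta)=0$ for all $j\ge0$. Hence the functional $\tilde\psi=\psi+\sum_{i=0}^Lc_if_i^*$ vanishes at every $\tilde A^j\zeta$ as soon as
$$\sum_{i=0}^{L-j}w_ic_{i+j}=\alpha_j\quad(0\le j\le L),\qquad\text{where }\alpha_j=-\theta^{-j}\psi\big((B^j-A^j)P_1\zeta\big).$$
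This triangular system has a unique solution. We have $\alpha_0=0$, and $|\alpha_j|\le2\|P_1\zeta\|(C_2\theta)^j$ for $j\ge1$ by \eqref{eq:words}. Since $R\lesssim1$ and $\|P_1\zeta\|\lesssim1$, for large $t$ (independently of $h$ and $a$) we have
$$R|\alpha_j|\le\tfrac12\theta^{j/2}\quad(j\ge1),\qquad\Sigma:=R\sum_{i\ge1}2R^{2i+2}\theta^{i/2}\le\tfrac12,$$
and in fact $\Sigma\lesssim\theta^{1/2}$. A downward induction gives $|c_j|\le\theta^{j/2}$ for $j=L,\dots,1$, and then $|c_0|\le\Sigma$. Therefore $\|\tilde\psi-\psi\|\lesssim\theta^{1/2}$, so that $\|\tilde\psi\|\le1+\beta+\gamma$ for large $t$. As $\tilde\psi\tilde P=\tilde\psi$ and $\tilde\psi(e_0)=1$, the vector $\tilde w$ is good.
\end{proof}

\subsection{The operator}

Let $\veps$ and $I$ be as in Theorem \ref{thm:main}. We fix $\beta>0$, as small as we wish, with $8\beta\le\veps/2$ and $(1+\veps)/2<1/(1+\beta)$. We choose targets $y_k\in X\setminus\KK e_0$, apertures $r_k$ and tolerances $\eta_k\in(0,1]$ for $k\ge1$, in the following way.
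\begin{itemize}
\item If $I=(\veps,1)$, we let $(y_k)$ be dense and $r_k=\veps+(1-\veps)/(2k)$. We take $\eta_k\le1/k$ so small that
\begin{equation}\label{eq:open}
1-\eta_k>\veps(r_k^{-1}+\eta_k).
\end{equation}
\item If $I=[\veps,1)$, we take finite sets $F_n\subset X\setminus\KK e_0$, $n\ge2$, whose union is dense, and such that every $ae_0$ with $|a|\le n$ is within $\veps/(4n^2)$ of $F_n$. We list $F_2,F_3,\dots$ one after the other to form $(y_k)$. When $y_k$ comes from $F_n$, we set $r_k=\veps(1-1/n)$ and $\eta_k=\veps/(2n^2)$.
\end{itemize}
In both cases $(y_k)$ is dense, $r_k\to\veps$, $\eta_k\to0$ and $8\beta\le r_k<1/(1+\beta)$. We also fix a sequence $(x_k^*)\subset X^*$ which separates the points of $X$.

We construct admissible quadruples $(A_k,P_k,p_k,\beta_k)$ with $\beta_k\le\beta$, vectors $x_k\in P_k(X)$ and integers $t_k$. We start from $(0,e_0^*\otimes e_0,0,\beta/2)$, $x_0=0$ and $t_0=0$. Step $k\ge1$ consists of three operations.

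First, using Lemma \ref{lem:enlarge}, we enlarge $P_{k-1}$ so that it fixes $y_k$ and $x_k^*$. Let $q_k\ge p_{k-1}$ be the new seminorm. Since $y_k\notin\KK e_0$, we have $q_k(y_k)>0$. Lemma \ref{lem:geo}, applied with $\beta$ and $r_k$, gives $z_k$ and $\phi_k$ such that $\phi_k(A_{k-1}^jz_k)=0$ for all $j\ge0$ and
$$\phi_k(e_0)=1,\qquad\|\phi_k\|\le r_k^{-1},\qquad\|y_k-z_k\|\le r_k\|y_k\|-\beta q_k(y_k).$$

Second, we enlarge the projection again, into a projection $\Pi_k$ which fixes $z_k$ and $\phi_k$. We choose a positive $\gamma_k\le\min(2^{-k-1}\beta,\eta_k/2)$ so small that, for $1\le l<k$,
\begin{equation}\label{eq:gamma}
\gamma_k(r_l^{-1}+1)\le2^{l-k-1}\eta_l,\qquad\|e^{t_l\tilde A}\tilde x-e^{t_lA_{k-1}}x_{k-1}\|\le2^{l-k-1}\eta_l
\end{equation}
whenever $\|\tilde A-A_{k-1}\|\le\gamma_k$ and $\|\tilde x-x_{k-1}\|\le\gamma_k$.

Third, we apply Proposition \ref{prop:step} to $x_{k-1}$, $z_k$, $\phi_k$ and $\gamma_k$, with a large integer $t_k>t_{k-1}$. This defines $(A_k,P_k,p_k,\beta_k)$ and $x_k$, with $\beta_k=\beta_{k-1}+\gamma_k\le\beta$.

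The sequence $(x_k)$ converges to some $x\in X$, and $(A_k)$ converges in nuclear norm to an operator $A$ with $\|A\|_{\mathcal N}\le\beta$. We define
$$T=e^A.$$
Then $K=T-\Id$ is nuclear and $\|K\|_{\mathcal N}\le e^\beta-1$. By (i) and \eqref{eq:gamma}, we have $\|T^{t_k}x-z_k\|\le\eta_k$, so that
\begin{equation}\label{eq:upper}
\|T^{t_k}x-y_k\|\le r_k\|y_k\|-\beta q_k(y_k)+\eta_k.
\end{equation}

Let now $n$ be an integer with $t_l/3\le n<t_{l+1}/3$, where $l\ge1$, and let $\psi_n$ be the functional given by (iii) at step $l$ for $\tau=n$. It satisfies $\|\psi_n\|\le r_l^{-1}+\eta_l$ and $\|\psi_ne^{nA_l}\|\le\eta_l/2$. For $k>l$, we have $\psi_n\Pi_k=\psi_n$ and $n\le t_k/3$. Thus (ii) and \eqref{eq:gamma} give $\|\psi_n(e^{nA_k}-e^{nA_{k-1}})\|\le2^{l-k-1}\eta_l$. Summing over $k>l$, we obtain
\begin{equation}\label{eq:lower}
\psi_n(e_0)=1,\qquad\|\psi_n\|\le r_l^{-1}+\eta_l,\qquad\|\psi_nT^n\|\le\eta_l.
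\end{equation}

\subsection{$T$ is not $\delta$-hypercyclic for $\delta\notin I$}

Let $\delta\in(0,1)\setminus I$. There exists $l_0\ge1$ such that $1-\eta_l>\delta(r_l^{-1}+\eta_l)$ for all $l\ge l_0$. Indeed, this follows from $r_l\to\veps$ and $\eta_l\to0$ if $\delta<\veps$, and from \eqref{eq:open} if $\delta=\veps$.

Let $\xi\in X$ and $a>\|\xi\|$. If $t_l/3\le n<t_{l+1}/3$ with $l\ge l_0$, then \eqref{eq:lower} yields
$$\|T^n\xi-ae_0\|\ge\frac{a-\eta_l\|\xi\|}{r_l^{-1}+\eta_l}\ge\frac{1-\eta_l}{r_l^{-1}+\eta_l}\,a>\delta\|ae_0\|.$$
If $a$ is large enough, we also have $\|T^n\xi-ae_0\|>\delta\|ae_0\|$ for the finitely many $n<t_{l_0}/3$. Hence $\xi$ is not a $\delta$-hypercyclic vector.

\subsection{$T$ is $\delta$-hypercyclic for $\delta\in I$}

Let $y\neq0$, and let $(y_{k_j})$ be a subsequence of $(y_k)$ which converges to $y$. The seminorms $q_k$ are continuous and increase with $k$, so \eqref{eq:upper} gives, for every $l\ge1$,
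\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\|T^{t_{k_j}}x-y\|\le\veps\|y\|-\beta q_l(y).
\end{equation}
In particular, $x$ is a $\delta$-hypercyclic vector for all $\delta>\veps$. It remains to prove that $x$ is an $\veps$-hypercyclic vector when $I=[\veps,1)$.

If $y\notin\KK e_0$, then $h=y-e_0^*(y)e_0\ne0$, and $x_l^*(h)\neq0$ for some $l$. The projection attached to $q_l$ fixes $x_l^*$, so it does not annihilate $h$. Hence $q_l(y)=q_l(h)>0$, and \eqref{eq:limsup} shows that $\|T^nx-y\|<\veps\|y\|$ for some $n$.

If $y=ae_0$, we pick $n\ge2$ with $1/n\le|a|\le n$, and a term $y_k$ coming from $F_n$ with $\|y-y_k\|\le\veps/(4n^2)$. By \eqref{eq:upper},
$$\|T^{t_k}x-y\|\le r_k\|y\|+2\|y-y_k\|+\eta_k\le\veps\|y\|-\frac\veps{n^2}+\frac\veps{2n^2}+\frac\veps{2n^2}=\veps\|y\|.$$
The proof of Theorem \ref{thm:main} is complete.

\subsection{Concluding remarks and questions}

Proposition \ref{prop:step} holds for all large $t$, so we may require that $k!$ divides $t_k$. Since the indices $k$ used in the last subsection can be taken arbitrarily large, we then have $\mathcal E(T^q)=I$ for every integer $q\ge1$.

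Our operator is invertible. While the inverse of an invertible hypercyclic operator is always hypercyclic, nothing of this survives for $\veps$-hypercyclicity.

\begin{theorem}
The operator $T^{-1}$ is not $\delta$-hypercyclic for any $\delta\in(0,1)$.
\end{theorem}

\begin{proof}
Suppose that $\xi$ is a $\delta$-hypercyclic vector for $T^{-1}$. Then $\xi\neq0$, and by approximating smaller and smaller targets we find $n_j\to\infty$ such that $T^{-n_j}\xi\to0$. By \eqref{eq:lower}, the sequence $(\psi_{n_j})$ has a weak-star cluster point $\psi$, and $\psi(e_0)=1$. For every $i\ge0$,
$$|\psi_{n_j}(T^{-i}\xi)|\le\|\psi_{n_j}T^{n_j}\|\,\|T^{-i}\|\,\|T^{-n_j}\xi\|\longrightarrow0,$$
so $\psi$ vanishes on the orbit of $\xi$ under $T^{-1}$. If $y$ satisfies $|\psi(y)|>\delta\|\psi\|\,\|y\|$, then $\|T^{-i}\xi-y\|>\delta\|y\|$ for all $i$, a contradiction.
\end{proof}

Thus the pair $(\mathcal E(T),\mathcal E(T^{-1}))=(I,\varnothing)$ occurs on every $X$. We have not determined the other possibilities.

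\begin{question}
Given $X$, which pairs $(\mathcal E(T),\mathcal E(T^{-1}))$ arise from invertible operators $T$ on $X$?
\end{question}

\end{document}
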